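\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Unfolding Trivalent Orthogonal Polyhedra of Any Genus\\
with Constant Refinement: The Splice-Unfolding Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an orthogonal polyhedron with three edges at each vertex can be
unfolded without overlap, whatever its genus, by cutting along its vertex grid
and a constant number of extra planes between consecutive grid planes.
The condition on the vertices always holds in general position.
For these polyhedra, the best earlier algorithm needed linear refinement and
was limited to genus at most two.
If the polyhedron has $n$ vertices, our unfolding is a polygon with $O(n)$
sides, which is optimal.
\end{abstract}

\section{Introduction}

To \emph{unfold} a polyhedron is to cut its surface so that it lies flat in one
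piece with no two interior points coinciding. As usual, the boundary of the
piece may touch itself. Convex polyhedra can always be unfolded~\cite{DO}.
Nonconvex polyhedra are much less understood~\cite{Bern}, and most positive
results concern \emph{orthogonal} polyhedra, whose edges are axis-parallel.
Damian, Flatland and O'Rourke~\cite{eps} unfolded all orthogonal polyhedra of
genus zero. Later work has pursued two questions: how few cuts suffice, and
what happens in higher genus.

In this paper, we answer both questions, up to constant factors in the number
of cuts, for orthogonal polyhedra in general position.

\paragraph{Grid refinement.}
Cutting only along edges is not enough for orthogonal polyhedra~\cite{Biedl}.
One therefore allows cuts along the \emph{grid} of coordinate planes through
the vertices. An unfolding has \emph{refinement} $k$ if it also uses up to $k$
further planes between each two consecutive parallel grid planes.

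For genus zero, the exponential refinement of~\cite{eps} was lowered to
quadratic by Damian, Demaine and Flatland~\cite{delta}, who conjectured that a
constant suffices for all orthogonal polyhedra. Chang and Yen~\cite{CY}
obtained linear refinement. Damian, Demaine, Flatland and
O'Rourke~\cite{genus2} carried that bound to genus two, and observed that genus
three calls for new techniques. Constant refinement is known for special
shapes, among them orthostacks~\cite{Biedl}, Manhattan towers~\cite{towers}
and polycube trees~\cite{trees}. In arbitrary genus it is known for a few
restricted families, such as well-separated orthographs~\cite{HCY} and
3-separated polycube graphs~\cite{sep}.

\paragraph{Our results.}
Call an orthogonal polyhedron \emph{trivalent} if exactly three edges meet at
each vertex. This is the vertex condition in the simple orthogonal polyhedra of
Eppstein and Mumford~\cite{EM}, but we allow any genus and faces with holes.

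\begin{theorem}\label{thm:main}
There is an absolute constant $k$ such that every trivalent orthogonal
polyhedron, of any genus, has an unfolding with refinement $k$. If the
polyhedron has $n$ vertices, the unfolding has $O(n)$ sides.
\end{theorem}

Trivalence is a general-position assumption. It holds for any polyhedron made
by successively adding and removing boxes, no two of which have coplanar faces.
Any orthogonal polyhedron can be made trivalent, without changing its genus, by
adding arbitrarily small cubes at some of its vertices. The assumption is
nevertheless a real restriction: we do not settle the conjecture
of~\cite{delta} for polyhedra with vertices of higher degree.

Like~\cite{eps} and its successors, our algorithm threads a thin curve through
the surface and then widens it. Like~\cite{CY,genus2}, it routes the curve in
pairs of parallel strands. The new ingredient is the \emph{splice}, a local
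operation that uses the negative curvature at the two ends of an edge to divert
the curve into a new part of the surface. We call the algorithm
\emph{splice-unfolding}. Our description of the curve is modeled on Thurston's
train tracks~\cite{PH}, and we make it connected by a switching argument for
Euler tours that goes back to Kotzig~\cite{Kotzig}.

Section~\ref{sec:overview} recalls the earlier method and fixes notation.
Section~\ref{sec:graph} builds the graph along which the curve travels, and
Section~\ref{sec:splice} constructs the curve. Section~\ref{sec:complete} turns
the curve into an unfolding and counts the cuts. The proof uses no earlier
unfolding result.

\section{Overview of Spiral Unfolding}
\label{sec:overview}

Let $P$ be a finite union of axis-parallel boxes whose boundary $S$ is a
connected $2$-manifold. A \emph{$y$-face} is a face perpendicular to the
$y$-axis, and the other faces are \emph{lateral}. Within a $y$-face, left and
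right refer to $x$, and above and below refer to $z$. The left side of a
directed curve on $S$ is taken as seen from outside $P$.

At a vertex, $P$ fills $1$, $3$, $4$, $5$ or $7$ of the eight octants. When the
number is odd, there is one edge parallel to each axis, and the face angles are
$(90^\circ,90^\circ,90^\circ)$ or $(90^\circ,90^\circ,270^\circ)$. When it is
four, there are four or six edges and the total angle is $540^\circ$.%
\footnote{This explains the two remarks after Theorem~\ref{thm:main}. If boxes
with no coplanar faces are added and removed, then near a vertex the solid is
given by a formula in unions, intersections and complements that uses each of
three halfspaces once. Such a formula selects an odd number of octants. Adding
a small cube centered at a $540^\circ$ vertex replaces it by vertices with $1$,
$5$ or $7$ octants.}
From now on $P$ is trivalent, so the last case does not occur.

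A \emph{patch} (compare~\cite{genus2}) is a connected component of
$S\cap\{y=c\}$ that contains a vertex. Every $y$-face lies in a patch, so away
from the patches $S$ is locally invariant under translation in $y$. Removing the
patches therefore leaves a collection of cylinders, each the product of a closed
polygon and a $y$-interval. These are the \emph{bands}. The two boundary
polygons of a band are its \emph{rims}, and each rim lies in a patch. When a
band is unrolled, its rims become parallel straight lines.

A patch consists of pairwise disjoint $y$-faces together with polygonal paths
that run between their vertices. We call these paths \emph{joints}. Along a
joint two rims coincide, one from each side of the plane.

The algorithms of~\cite{eps,delta,CY,genus2} arrange the bands in a tree. A
curve spirals around each band and turns back at each leaf by crossing a
$y$-face enclosed by the leaf's rim. Two difficulties arise. Many strands crowd
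into a single band, which forces the refinement to grow. In high genus, the
faces needed for turning back may not exist.

We use no tree of bands. Our curve $\xi$ crosses every band exactly twice, and
within each patch it links all the rims in one cycle. It remains to say what
makes such a curve unfold well.

Call a tangent direction \emph{level} if it is parallel to the $x$-axis on a
$y$-face, or perpendicular to the $y$-axis on a lateral face. The curve $\xi$
will cross only edges parallel to $x$ or $y$. Flattening two faces across such
an edge aligns their level directions. So we may lay $\xi$ out in a plane with
coordinates $(X,Y)$ in such a way that all level directions are parallel to the
$X$-axis. At each point of $\xi$, the level direction sent to $+X$ is the
\emph{heading}. We will ensure that $\xi$ never moves against its heading,
apart from very short steps inside $y$-faces.

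\section{The Patch Graph}
\label{sec:graph}

In this section we associate with each patch a graph $\Gamma$ of maximum degree
three, drawn on $S$. Loops and multiple edges are allowed.

\subsection{Walls and Seams}

A \emph{wall} is an edge of $P$ parallel to the $z$-axis. Each vertex lies on
exactly one wall, so there are $n/2$ walls and they are pairwise disjoint. A
wall borders one $y$-face, and it \emph{faces} left or right according to the
side on which that face lies. An endpoint $p$ of a wall is of one of three
kinds:
\begin{itemize}
\item \emph{plain}, if all three face angles at $p$ are $90^\circ$;
\item \emph{reflex}, if the $y$-face has angle $270^\circ$ at $p$;
\item \emph{forked}, if a lateral face has angle $270^\circ$ at $p$.
\end{itemize}
At a plain or reflex vertex, a single rim contains both the wall and the
$x$-parallel edge. At a forked vertex, one rim arrives along the wall, another
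arrives along the $x$-parallel edge, and they leave together along a joint.
Both ends of every joint are forked vertices.

At each reflex vertex, extend the wall into the $y$-face until it meets the
boundary again. These \emph{extensions} divide the $y$-faces into
\emph{rectangles}. An extension ends either in the interior of an $x$-parallel
edge or at another reflex vertex. In the second case it joins two collinear
walls, and we call it a \emph{gap}. A connected component of the union of the
walls and extensions is a \emph{seam}. Each seam is a segment parallel to the
$z$-axis.

\subsection{Slots and Tracks}

The nodes of $\Gamma$ are the walls of the patch. Each wall has one \emph{side
slot}, and one \emph{end slot} for each endpoint that is not plain. Every slot
has a level \emph{direction}. A side slot points the way its wall faces. The
slot of a reflex endpoint points the opposite way. The slot of a forked endpoint
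points along the joint, away from that endpoint.

The edges of $\Gamma$, which we call \emph{tracks}, connect slots as follows.
\begin{enumerate}[(1)]
\item Each joint connects the slots of its two ends.
\item Let a gap join a lower wall $W$ to an upper wall $W'$. If they face
opposite ways, the gap connects the slots of its two endpoints. If they face
the same way, it connects the side slot of $W$ to the lower end slot of $W'$.
\item Each rectangle connects two slots, one for its left side and one for its
right side. If a side contains walls, we take the side slot of the highest.
Otherwise the side is an extension, and we take the slot of its reflex
endpoint, choosing the lower one if there are two.
\end{enumerate}

Every slot is used exactly once. The slot of a forked vertex is used by~(1). The
side slot of $W$ is used by~(3) unless the same rectangle side contains a higher
wall, and this is exactly the case in which~(2) uses it. Now let $p$ be reflex.
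If its extension is not a gap, its slot is used by~(3). If the extension is a gap
between walls facing opposite ways, both rectangle sides along the gap contain a
wall, and the slot is used by~(2) alone. If the walls face the same way, the slot
at the upper end of the gap is used by~(2) and the slot at its lower end by~(3).
Thus $\Gamma$ has maximum degree three.

The two slots of a rectangle point into it, and the two slots of a joint point
along it toward each other. In both cases of~(2), the two slots have opposite
directions. We conclude:
\begin{enumerate}[(A)]
\item A curve that enters a track with heading equal to the direction of the
first slot reaches the second slot with heading opposite to the direction of
that slot. If the track is a joint or a rectangle, the curve traverses it in
the direction of its heading.
\end{enumerate}

\subsection{Rings and Passages}
\label{sec:rings}

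Surround each wall $W$ by a closed curve on $S$, its \emph{ring}, made of
axis-parallel segments very close to $W$. Mark the side slot on the ring, beside
$W$ in the $y$-face. Mark the slot of a reflex endpoint in the quadrant between
its extension and its $x$-parallel edge. Mark the slot of a forked endpoint
where the ring crosses the joint. The slots divide the ring into one, two or
three \emph{passages}.

Suppose that $W$ faces left; the other case is the mirror image. Follow the ring
from the side slot around an endpoint $p$, until it runs beside $W$ on the
lateral face.
\begin{itemize}
\item If $p$ is plain, the ring crosses the $x$-parallel edge at $p$, runs right
along the rim, passes $p$, and continues beside $W$.
\item If $p$ is reflex, the ring reaches the end slot within the $y$-face. It
then crosses the $x$-parallel edge, runs left along the rim, passes $p$, and
continues beside $W$.
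\item If $p$ is forked, the ring crosses the $x$-parallel edge, runs right along
the rim containing that edge, passes $p$, and reaches the end slot. It then
returns along the other rim, passes $p$, and continues beside $W$.
\end{itemize}
The whole ring consists of one such half followed by the reverse of another.
A curve arriving at the side slot as in~(A) is heading right. At a reflex slot it
is heading left, and at a forked slot it is heading along the joint toward $p$.
Comparing these headings with the list, and recalling that rims unroll to
straight lines, we obtain:
\begin{enumerate}[(A)]
\setcounter{enumi}{1}
\item A curve that enters a passage with heading opposite to the direction of
the first slot leaves it with heading equal to the direction of the last slot.
On lateral faces it never moves against its heading.
\end{enumerate}

We draw the tracks outside the rings. A joint is its own drawing. The track of
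a gap runs close to the seam from one slot to the other. The track of a
rectangle stays in the rectangle: it crosses parallel to the $x$-axis and runs
close to each side to reach the slot there. Until it reaches the height of that
slot, we keep it farther from the seam than the rings and gap tracks. The
tracks are then pairwise disjoint.

A \emph{strand} is a curve that follows tracks and passages alternately. Several
strands may run side by side. Along a joint they run on the two adjacent bands,
each continuing straight on from its passage. If a strand needs different bands
at the two ends of a joint, it crosses over by a step parallel to $y$.

\subsection{Rims as Boundary Walks}

Travel along a track, turn into the passage on the left at its end, continue
onto the next track, and so on. This traces a closed \emph{boundary walk} of
$\Gamma$. Each passage, and each side of each track, belongs to exactly one
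boundary walk.

The boundary walks correspond one-to-one to the rims in the patch. To see this,
retract every rectangle onto its two $z$-parallel sides and one segment joining
them. Slide the ends of these segments along the seams to the walls that hold
their slots, and retract the extensions that are not gaps. The result is the
drawing of $\Gamma$, with walls as nodes. Hence $\Gamma$ is connected, and the
patch together with thin strips of the adjacent bands is a regular neighborhood
of $\Gamma$ in $S$. This neighborhood has one boundary circle for each rim.

We may therefore speak of the rim of a passage, and of the rims on the two sides
of a track. Every rim $r$ contains a $z$-parallel segment, so it contains a wall
or a joint. There the walk of $r$ runs on the band of $r$. We choose the
midpoint of a grid edge in that wall or joint and call it the \emph{port}
of~$r$.

\section{Splice-Unfolding}
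\label{sec:splice}

\subsection{Linking the Rims of a Patch}
\label{sec:link}

We construct disjoint strands in each patch with three properties:
\begin{enumerate}[(i)]
\item all strands end at ports, and each port has two ends, which arrive side
by side with the band on their left;
\item the strands link the rims of the patch in a single cycle; and
\item each track is traversed at least once and at most ten times.
\end{enumerate}

A \emph{cable} is a pair of adjacent parallel strands. Suppose that a cable runs
along a track with the rim $r$ on its left, that no strand lies to its left, and
that the port of $r$ is unused. To \emph{wind} the cable into $r$, extend it
along the walk of $r$, always keeping to the left of everything already drawn.
Make one full circuit, continue to the port of $r$, and stop there by turning
left into the band. No other strand leaves the walk on that side, so no crossing
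arises. We then say that $r$ is \emph{served}.

\subsubsection{The first rims}

If the patch has only one rim, draw a single strand along some track. Extend one
end along the walk until it comes alongside the other end, and wind the
resulting cable into the rim. Each side of a track is used at most five times,
so (i)--(iii) hold.

Now suppose there are several rims. However they are split into two nonempty
classes, some track has one class on each side. Otherwise the class would be the
same all around each node, and hence throughout the connected graph $\Gamma$. In
particular, some track has different rims on its two sides. Draw a cable along
it. Each end of the cable has one of these two rims on its left, and we wind it
into that rim. The two rims now form a cycle.

\subsubsection{The splice}

We serve the remaining rims one at a time, maintaining these invariants:
\begin{enumerate}[(a)]
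\item all strands end at ports, and they link the served rims in one cycle;
\item every served rim shares a track with another served rim;
\item the passages of unserved rims are empty; and
\item if a node has a passage of an unserved rim, then each passage of a served
rim at that node carries a strand.
\end{enumerate}
They hold for the first two rims.

Suppose that some rim is unserved. As just shown, some served rim $r$ shares a
track with an unserved rim. By~(b), it also shares a track with a served rim. So
the walk of $r$ has two consecutive tracks such that the rim across one is
served and the rim $u$ across the other is not. Let $W$ be the node between
them. At a node of degree one or two, the rim across consecutive tracks does not
change. Hence $W$ has degree three. One of its passages belongs to $u$, and the
other two belong to served rims.

Name the slots of $W$ as $e,f,g$, so that the passage $ef$ belongs to $u$, and a
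curve leaving $W$ through $f$ has $u$ on its left. By~(d), the passage $eg$
carries a strand. Take the traversal of $eg$ closest to $W$ and erase it,
leaving one loose end at $e$ and one at $g$. Lead the first end through the
passage $ef$ and the second through the passage $gf$, each closer to $W$ than
any strand already there. This creates no crossing, and the two ends leave
through $f$ side by side, as a cable. By~(c), every other strand at $f$ uses the
passage $gf$, so it lies to the right of this cable. We may therefore wind the
cable into $u$. This completes the \emph{splice}.

A strand that joined two consecutive rims of the cycle has been replaced by two
strands joining those rims to $u$. Thus (a) is preserved, and (b) and (c) are
immediate. Winding puts a strand in every passage of $u$. The only passage that
lost a strand is at $W$, where all three rims are now served. So (d) is
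preserved as well.

When all rims are served, (i) and (ii) hold. Strands are added to tracks only by
winding, and none is ever removed from a track. Each rim receives one cable,
which makes at least one circuit and at most two. This gives~(iii).

\subsection{Crossing the Bands}
\label{sec:bands}

Let $b$ be a band with rims $r$ and $r'$. Call \emph{east} the direction around
$b$ that has $b$ on the left along $r$, and hence on the right along $r'$.
By~(i), a strand entering $b$ at the port of $r$ was traveling east, and a
strand leaving $b$ at the port of $r'$ will travel east.

Extend both pairs of ends parallel to the $y$-axis, up to a closed level curve
around the middle of $b$. Let them arrive at $v$ and $v'$, respectively. Fix
$t\in\{1,2\}$. Draw $t+2$ parallel lanes eastward from $v$ to $v'$, and $t$
lanes eastward from $v'$ to $v$. Number the lanes starting from the side of $r$.
(If $v=v'$, offset the pairs slightly so that the first stretch is almost a full
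turn.) At $v$, the ends from $r$ turn into lanes $1$ and $2$, while the incoming
lane $i$ steps toward $r'$ into lane $i+2$. At $v'$, lanes $t+1$ and $t+2$ turn
toward $r'$, and the others continue.

Each lap raises the lane number by two. The lanes therefore form exactly two
disjoint arcs from $r$ to $r'$. Neither arc moves west, and together they meet
every $y$-parallel line of $b$. The arc that starts in lane $1$ leaves by
whichever of $t+1$ and $t+2$ is odd. So the two values of $t$ give the two
possible pairings of the ends at $r$ with the ends at $r'$.

Doing this in every band produces a family of disjoint simple closed curves.
Suppose that the two arcs in some band belong to different curves. Changing $t$
in that band merges those curves and affects no other. Repeat until the two arcs
of every band lie on the same curve. By~(ii), all bands adjacent to one patch
then lie on the same curve. Since $S$ is connected, there is only one curve,
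and we call it~$\xi$.

Orient $\xi$, and choose the heading on one lane to be the direction of travel.
Properties (A) and (B), and the eastward rule in the bands, remain true when
both the direction of travel and the heading are reversed. Applying them in
order along $\xi$ gives:
\begin{enumerate}[(A)]
\setcounter{enumi}{2}
\item On lateral faces, $\xi$ never moves against its heading. It crosses every
rectangle, and always does so in the direction of its heading. Whenever it
leaves a node, its heading is the direction of the slot it uses.
\end{enumerate}

\subsection{Placing the Curve on the Grid}
\label{sec:place}

Let $G$ be the grid of $P$ together with the planes halfway between consecutive
grid planes. Let $\ell>0$ be a lower bound on the distance between parallel
planes of $G$, and put $\delta=\ell/10$. Center a cube of side $2\delta$ at each
vertex of $G$.

We draw all of $\xi$ at distance less than $\delta$ from the edges of $G$, and
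never along an edge itself. Seams and joints already consist of such edges. We
cross each rectangle beside a line of $G$ through its interior, and we run the
lanes of each band beside a plane of $G$ through its interior. Strands change
sides of a joint only near the midpoint of an edge of the original grid. All
bends are placed inside the cubes.

Outside the cubes, $\xi$ consists of segments parallel to edges of $G$.
By~(iii), at most $30$ lie on either side of an edge, the worst case being one
passage, one gap track and one rectangle track. Place them, in their given
order, at distances $\delta/31,\,2\delta/31,\dots$ from that edge. The
$y$-parallel pairs leaving the ports can be put in these positions from the
start. Every other segment is level or lies in a $y$-face, so it can be moved
into position by sideways steps inside the cubes without violating~(C).

Inside a cube, $\xi$ consists of a bounded number of disjoint arcs, each
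crossing edges of $G$ a bounded number of times. Record the shape of $S$ in the
cube, the endpoints of the arcs, the sequence of edges each arc crosses, and its
heading. Up to translation and scaling by $\delta$, there are only finitely many
such records, independently of $P$. For each realizable record, fix once and for
all a drawing by disjoint axis-parallel arcs that respect their headings on
lateral faces. Only the order of the coordinates matters, so we may take them
to be rational multiples of $\delta$. Where all strands simply pass straight
through, use the drawing with no bends.

Let $K$ be a common denominator for these finitely many drawings. It is an
absolute constant. With $\varepsilon=\delta/K$, every coordinate of every bend
of $\xi$ differs from that of a plane of $G$ by $j\varepsilon$, for an integer
$j$ with $|j|<K$.

\section{Completing the Unfolding}
\label{sec:complete}

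Widen $\xi$ to a ribbon of width $\varepsilon/2$, and cut the ribbon across at
one point of a lane. The curve now consists of \emph{lateral arcs} alternating
with \emph{face arcs}, where a face arc is a maximal part of $\xi$ in one
$y$-face. We give each arc a connected \emph{piece} of $S$ containing its part
of the ribbon, and then show that the pieces do not overlap in the plane.

\subsection{Distributing the Surface}

Slice each band along the $y$-parallel lines through the corners of its
intersection with the ribbon. Every slice is a stack of rectangular cells, and
at least one cell belongs to the ribbon. Attach each of the other cells to a
ribbon cell next to it in the stack. This defines the \emph{lateral pieces}.

From each rectangle, separate a strip of width $\delta$ along each
$z$-parallel side, and call the remainder its \emph{body}. Divide each strip
into \emph{boxes} at the heights of the wall endpoints on that side. In every
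body or box met by $\xi$, prolong the sides of the ribbon to get a grid of
cells. Attach the cells outside the ribbon one at a time, each to an adjacent
cell of the same body or box that is in the ribbon or already attached. Every
body is met by $\xi$, by~(C). Attach each box that $\xi$ misses, as a single
cell, to an adjacent cell of the body of its rectangle. This defines the
\emph{face pieces}.

Leave the ribbon and the chosen attachments intact, and cut all other cell
boundaries. The surface is now a single disk with every vertex of $P$ on its
boundary. We lay it flat with the heading in the $+X$ direction.

\subsection{Avoiding Overlap}

No piece overlaps itself. A face piece is a subset of a planar face and is moved
rigidly. By~(C), the ribbon of a lateral arc is $X$-monotone, so it meets each
$Y$-parallel line in at most one segment. The attached cells only prolong these
segments.

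To compare different pieces we need one more property. By
Section~\ref{sec:rings}, each end of a face arc lies on an $x$-parallel edge,
within $\delta$ of a vertex $p$. Let $L$ be the seam through $p$. In the plane of
the face, let $H$ be the closed halfplane that is bounded by the line of this
edge and contains the part of the face adjacent to the edge.
\begin{enumerate}[(A)]
\setcounter{enumi}{3}
\item Every point of the arc's piece whose $x$-coordinate differs from that of
$L$ by less than $\delta$ lies in $H$.
\end{enumerate}

For the proof, follow the arc from this end. By~(C), it crosses all its
rectangles in the same $x$-direction, so once it has crossed one it never comes
back near the line of $L$. The points in question therefore lie in boxes along
$L$. Each such box is either met by the initial part of the arc or belongs to
the first rectangle that the arc crosses.

If $p$ is not reflex, then $L$ ends at $p$ and lies in $H$, and so do all boxes
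along $L$. Suppose then that $p$ is reflex. We describe the case in which $p$ is
the upper end of a wall $W$ facing left; the argument is the same in the other
three cases. Here $H$ is the halfplane above $p$. The arc leaves $W$ through the
slot of $p$, which points right. Before its first rectangle track it follows only
gap tracks and passages. A wall with a gap has at least two slots, so the arc
never returns along the gap by which it came. It thus visits successively higher
walls and stays above $p$.

If the arc reaches a rectangle, then by~(C) that rectangle lies to the right of
$L$, and its side contains $p$ or touches a higher wall. The face is absent
immediately to the right of $W$, so this whole rectangle lies above $p$. Finally,
the strips were divided at the height of $p$, so each box met by the arc lies
above $p$ as well. This proves~(D).

Now number the face arcs in order along $\xi$. Let $s_i$ and $t_i$ be the
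$X$-coordinates of the seams at the start and the end of the $i$th face arc, as
laid out with that arc. By~(C), $s_i=t_i$ if the arc crosses no rectangle, and
$t_i\ge s_i+\ell$ otherwise. The $X$-range of its piece lies in
\[
[\,s_i-\delta,\ t_i+\delta\,].
\]
The $X$-range of the next lateral piece lies in
\[
[\,t_i-\delta,\ s_{i+1}+\delta\,],
\]
with the obvious one-sided versions for the first and last lateral pieces. After
leaving a $y$-face, $\xi$ follows a wall or a joint, on one band, to a distance
of at least $\ell-\delta$ beyond the seam. Hence
\[
s_{i+1}-t_i\ \ge\ \ell-2\delta\ =\ 8\delta .
\]
These ranges leave only two possibilities for overlap.

The first is between a face piece and an adjacent lateral piece, within
$X$-distance $\delta$ of the seam where they meet. In this range the face piece
lies in the image of $H$, by~(D). The lateral piece lies in a single band whose
rim unrolls onto the boundary line of $H$, and that band is on the other side of
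the line. So the two pieces do not overlap.

The second is between the two lateral pieces adjacent to a face piece with
$s_i=t_i$, within $X$-distance $\delta$ of that value. A strand entering a
$y$-face reaches a slot in that face and takes its track. So this face arc
follows one or more gaps, all upward or all downward, and its ends belong to
different walls of one seam. The halfplanes $H$ and $H'$ of the two ends
therefore have distinct boundary lines. By~(D), each halfplane contains the
boundary line of the other, so their complements are disjoint. In the range
concerned, one lateral piece lies beyond $H$ and the other beyond $H'$. They do
not overlap either, and we have an unfolding.

\subsection{Refinement Analysis}

Every cut lies in a coordinate plane whose distance from a plane of $G$ is
$j\varepsilon/4$, for an integer $0\le j\le 4K$. Between two consecutive grid
planes of $P$ there are at most $16K+1$ such planes. This is the constant $k$ of
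Theorem~\ref{thm:main}.

The patch graphs have $n/2$ nodes in total, each of degree at most three. So
there are $O(n)$ tracks and passages. Each rim has a passage, so there are $O(n)$
rims and bands. The curve makes $O(1)$ bends for each track, passage and band,
and hence $O(n)$ in all. (Running straight over an edge of $P$ is not a bend.)
There are $O(n)$ bodies and boxes, each divided into $O(1)$ cells. The bands
have $O(n)$ slices, each with $O(1)$ cells. The unfolding is therefore made of
$O(n)$ rectangular cells and has $O(n)$ sides. This completes the proof of
Theorem~\ref{thm:main}.

If $P$ is a polycube, we may take $\ell=1/2$. All cuts then lie on the lattice
of spacing $1/(80K)$. Thus one fixed integer scale factor turns every trivalent
polycube into a polycube that unfolds along the edges of its unit cubes.

\subsubsection{A matching lower bound}

In any unfolding of a trivalent orthogonal polyhedron, every vertex lies on a
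cut. Its total angle, $270^\circ$ or $450^\circ$, is not a multiple of
$180^\circ$, so at least one of its copies is a corner of the unfolded polygon.
Every polygonal unfolding therefore has at least $n$ sides, even if cuts in
arbitrary directions are allowed.

\section{Conclusion}

Splice-unfolding handles every trivalent orthogonal polyhedron with constant
refinement and a linear number of straight cuts. Neither bound depends on the
genus. We have not tried to make the constant $k$ small.

The conjecture of~\cite{delta} remains open for polyhedra with $540^\circ$
vertices. Such vertices can join several walls end to end, giving a node with
more than three slots, and there the splice of Section~\ref{sec:link} is not
available. Perturbing the polyhedron does not resolve this, because the curve
may pass between vertices that merge in the limit. A substitute for the splice
at these nodes would be the natural next step. It also remains open whether
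trivalent orthogonal polyhedra need any refinement at all.

\end{document}
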